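\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Real}{\mathop{\rm Re}}
\begin{document}

\title{Effect of the gate resistance on the width of the conductivity peaks
in the quantum Hall regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the integer quantum Hall transition near a gate of finite
conductivity. The current theory of the peak width in gated samples keeps only
static screening and gives $\Delta\nu\propto T^\kappa$ with $\kappa\simeq0.35$.
We show that at low temperature the width is set instead by the thermal noise
of the gate. For a thin gate with sheet resistance $rh/e^2$, $r\ll1$, the
conductivity tensor equals, with logarithmic accuracy, that of non-interacting
electrons at the complex frequency $\omega+i\Gamma$, where
$\hbar\Gamma\simeq r\ln(1/r)\,k_BT$. This fixes the shape of the peak and gives
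a closed formula for its width as a function of temperature and frequency. The
exponent is $\kappa=1/2\gamma$, where $\gamma$ is the localization length
exponent, and the amplitude depends on the gate resistance. A thick gate gives
$\Gamma\propto T^{3/2}$ and a new exponent $\kappa=3/4\gamma$. We also find the
wings of the peak, estimate its broadening by current, and discuss recent
experiments.
\end{abstract}
\maketitle

\section{Introduction}

The peaks of the diagonal conductivity $\sigma_{xx}$ between quantum Hall
plateaus narrow on cooling as $\Delta\nu\propto T^\kappa$ \cite{wei88}. This law
reflects the divergence of the localization length at a critical filling factor
$\nu_0$,
\begin{equation}
\xi=\xi_0|\nu-\nu_0|^{-\gamma},
\end{equation}
with $\gamma\simeq2.4$ \cite{reviews}. Without a gate $\kappa\simeq0.42$, close
to the value $1/\gamma$ expected for the Coulomb interaction \cite{PS}.

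Aleiner and Shklovskii (AS) \cite{AS} considered a gate at a distance $d$ from
the two-dimensional electron gas. By setting the exponent in Mott's hopping law
to unity they obtained
\begin{equation}
\Delta\nu=(T/T_2)^{1/2\gamma},\qquad
k_BT_2\simeq140\,e^2d/\varepsilon\xi_0^2,
\label{AS}
\end{equation}
where $\varepsilon$ is the dielectric constant. This argument needs a hopping
prefactor of order $e^2/h$, and it does not identify an inelastic process fast
enough to provide one.

Later work showed that the statically screened interaction is too weak for this
purpose. It is irrelevant at the non-interacting critical point \cite{LW}, and
the corresponding collision rate is
\begin{equation}
\hbar/\tau_{ee}\sim k_BT\,(T/T_d)^{p-1}.
\label{ee}
\end{equation}
Here $T_d$ marks the onset of the screened scaling regime
($k_BT_d\sim e^2/\varepsilon d$ for a distant gate). Wang, Fisher, Girvin and
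Chalker \cite{WFGC} found $p\simeq1.65$, and Burmistrov {\it et al.}
\cite{BBEGM} found $p=1.62\pm0.05$. In this theory Eq.~(\ref{AS}) is replaced
by $\kappa=p/2\gamma\simeq0.35$, and the dynamical exponent $z=2$ governs only
the frequency dependence. (A composite fermion approach also gives $z=2$
\cite{KNR}.) Two recent experiments on screened samples, however, give
$\kappa\simeq0.21$--$0.22$ \cite{Tai,Chanda}.

A real gate dissipates energy as well as screening. Vishwanath, Moore and
Senthil \cite{VMS} argued that the dissipation in a diffusive plane is a
marginal perturbation which may produce a line of fixed points, also for quantum
Hall transitions. They expected short-range behavior to hold only in a limited
range. To our knowledge, the resulting shape and width of the peak at the
disordered plateau transition have not been calculated.

In this paper we calculate them. A thin gate with diagonal sheet conductance $G$
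is characterized by $r=e^2/hG$. For $r\ll1$ we find
\begin{equation}
\sigma_{ab}(\nu,T,\omega)=\sigma^0_{ab}(\nu,\Gamma-i\omega),\qquad
\hbar\Gamma=r\Lambda\,k_BT,\qquad \Lambda=\ln\frac1{r\Lambda},
\label{main}
\end{equation}
with an error of order $\Real\sigma_{xx}/\Lambda$. Here $\sigma^0_{ab}(\nu,s)$
is the conductivity of non-interacting electrons in a field varying as $e^{st}$.
The width, defined as the area of the peak divided by its height, is then
\begin{equation}
\Delta\nu(T,\omega)=\frac{1}{\cos(\pi/4\gamma)}\,
\Real\left(\frac{\Gamma-i\omega}{\omega_0}\right)^{1/2\gamma}.
\label{width}
\end{equation}
The constant $\omega_0$ is fixed by the microwave width
$\Delta\nu(0,\omega)=(\omega/\omega_0)^{1/2\gamma}$, so the temperature
dependence has no further free parameter. The exponent of Eq.~(\ref{AS}) is
recovered, but $T_2$ is proportional to $1/r\Lambda$ and diverges for an ideal
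gate. For a thick gate we find
\begin{equation}
\Gamma\propto T^{3/2},\qquad \kappa=\frac{3}{4\gamma},
\label{thickmain}
\end{equation}
which differs from both earlier predictions. In either case $\Gamma$ exceeds the
rate (\ref{ee}) at low enough temperature.

The rate in Eq.~(\ref{main}) has the form found by Altshuler, Aronov and
Khmelnitsky \cite{AAK} in weak localization, with the resistance of the gate in
place of that of the sample. Dephasing by a gate or a second layer has been
studied in that regime \cite{gates}, and a rate linear in $T$ was proposed for
the unscreened plateau transition \cite{PSam}. The substitution
$\omega\to\omega+i\Gamma$ is a familiar phenomenological model \cite{BES}. What
we add is its derivation, with the value of $\Gamma$ and an estimate of the
error, at a critical point where $\sigma_{xx}\sim e^2/h$ and the wave functions
are multifractal.

The calculation is a perturbation theory in the gate resistance, not a
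mathematical proof. It takes as given the irrelevance of the static interaction,
the scaling theory of the non-interacting transition, and Ohm's law at times
much longer than the energy relaxation time. In Sec.~\ref{sec:kin} we derive a
kinetic equation and a bound on the error of the substitution
$\omega\to\omega+i\Gamma$. Sections \ref{sec:thin} and \ref{sec:thick} apply it
to thin and thick gates. Current and frequency are treated in
Secs.~\ref{sec:current} and \ref{sec:freq}, and experiments in
Sec.~\ref{sec:exp}.

\section{Effect of the gate on the relaxation of electrons}
\label{sec:kin}

We put $\hbar=k_B=1$ and write $\int_q=\int d^2q/(2\pi)^2$. The electrons are
spin polarized, the sample is infinite, and phonons and magnetic noise are
neglected.

Let the gate be a slab of thickness $b$ and local conductivity $\sigma_g$. A slow
density wave $ne^{i{\bf qx}-i\omega t}$ induces the charge $-ene^{-qd}$ on its
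near surface. This charge is supplied by a normal current $i\omega ene^{-qd}$.
At depth $z$ the potential is $\phi_s\cosh q(b-z)/\cosh qb$, so the same current
equals $-\sigma_gq\phi_s\tanh qb$. The potential $\phi_s$ reaches the electrons
with another factor $e^{-qd}$. Hence, for
$\varepsilon\omega\ll\sigma_g\tanh qb$, the interaction is
\begin{equation}
U(q,\omega)=\frac{2\pi e^2}{\varepsilon q}\left(1-e^{-2qd}\right)-i\omega R(q),
\qquad R(q)=\frac{e^2e^{-2qd}}{\sigma_gq\tanh qb}.
\label{U}
\end{equation}
The Hall current of the gate has no divergence and drops out. For $qd\ll1$ we
have $R=2\pi r/q^2$ if the gate is thin ($qb\ll1$, $G=\sigma_gb$), and
$R=e^2/\sigma_gq$ if it is thick. By the fluctuation-dissipation theorem the
electrons feel a random potential energy $\varphi$ with the spectrum
\begin{equation}
\langle\varphi\varphi\rangle_{q\omega}=\frac{2\omega R(q)}{1-e^{-\omega/T}}.
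\label{noise}
\end{equation}

The first term of Eq.~(\ref{U}) is the irrelevant one \cite{LW,WFGC,BBEGM}. At
$T\ll T_d$ it leaves free quasiparticles with a one-particle Hamiltonian $H$, up
to the collisions (\ref{ee}), which we neglect when $\Gamma\tau_{ee}\gg1$. Gauge
invariance fixes the coupling of the quasiparticles to $\varphi$. Their density
of states $g$ is the gate capacitance per unit area divided by $e^2$, so
$g\simeq\varepsilon/4\pi e^2d$ for a distant gate.

We use the following scaling properties of $H$ \cite{reviews,CD}. An energy
$\omega$ corresponds to the length $L_\omega=(g|\omega|)^{-1/2}$, and disorder
averages depend on ratios of such lengths, of $\xi$, and of distances. In
particular, $\sigma^0_{ab}$ is a function of $sg\xi^2$ on each side of the
transition. At $\nu_0$, $\sigma^0_{xx}$ is a constant $\sigma_c$. For
$|s|g\xi^2\ll1$ it equals $s\chi$, where $\chi\sim e^2g\xi^2$ is the
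polarizability. The product of two wave function intensities at a small distance
$\ell$ behaves as $\ell^{D_2-2}$, with $D_2\simeq1.5$. Finally, let
$\rho_q=e^{i{\bf qx}}$ and let $|\alpha\rangle$ be the eigenstates of $H$, with
energies $E_\alpha$ counted from the Fermi level. For $L_\omega\ll\xi$,
\begin{equation}
S(q,\omega)\equiv\overline{\sum_\beta|\langle\beta|\rho_q|\alpha\rangle|^2
\delta(\omega-E_\alpha+E_\beta)}=\frac{F(qL_\omega)}{|\omega|},\qquad
F(y)\propto\begin{cases}y^2,&y\ll1,\\ y^{-D_2},&y\gg1.\end{cases}
\label{S}
\end{equation}

Near the center of the peak the level width exceeds the level spacing, so a rate
equation for occupation numbers is not enough. We use the memory matrix method
\cite{Mori}, taking all operators
$\sum A_{\alpha\beta}c^\dagger_\alpha c_\beta$ as slow variables. Their Kubo
scalar product in a sample of area $\cal A$ is
\begin{equation}
(A,B)=\frac1{\cal A}\sum_{\alpha\beta}w_{\alpha\beta}
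A^*_{\alpha\beta}B_{\alpha\beta},\qquad
w_{\alpha\beta}=\frac{f_\beta-f_\alpha}{E_\alpha-E_\beta},
\end{equation}
where $f$ is the Fermi function. The current $J_a=ie[H,x_a]$ is one of these
variables. With $KA=[H,A]$ we therefore have
\begin{equation}
\sigma_{ab}(s)=\left(J_a,(s+iK+I)^{-1}J_b\right).
\label{kin}
\end{equation}
For $I=0$ this is the Kubo formula for $\sigma^0_{ab}(s)$.

To first order in $R$ and for $|s|\ll T$, the collision operator $I$ is $1/2T$
times the time integral of the correlator of the forces $i[\varphi,A]$. The
correlator factorizes into Eq.~(\ref{noise}) and a free fermion average, which
gives
\begin{gather}
(A,IB)=\frac1{\cal A}\int_qR(q)\sum_{\alpha\beta}W(E_\alpha,E_\beta)\,
[\rho_q,A]^*_{\alpha\beta}[\rho_q,B]_{\alpha\beta},
\label{I}\\
W(E,E')=\frac{\omega f(E)[1-f(E')]}{T(1-e^{-\omega/T})}
=\frac{\omega}{8T\sinh\frac{\omega}{2T}\cosh\frac E{2T}\cosh\frac{E'}{2T}},
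\qquad\omega=E-E'.
\label{W}
\end{gather}
Thus $I$ is Hermitian and non-negative. Note that $W=Tw\,h(\omega/2T)$, where
$h(y)=y^2/\sinh^2y$ is the factor by which the Pauli principle enters the theory
of dephasing \cite{CDMI}.

Three kinds of terms have been omitted. First, real processes of higher order
contain the product of $\Gamma$ and the correlation time $1/T$ of the noise.
Second, the disconnected part of the force correlator describes the Joule losses
of image currents. Its macroscopic part belongs to the electric field that
defines $\sigma$, and the rest is small in the ratio of the conductances of the
two layers. Third, virtual processes with energy $\omega>T$ have the
dimensionless strength $q^2R(q)$ at $q=1/L_\omega$. For a thick gate this
vanishes as $\omega^{1/2}$, so they only renormalize $H$. For a thin gate they
give relative corrections of order $r\ln(T_d/T)$, which we take to be small.

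We now compare $I$ with a constant $\Gamma$. Let $V=I-\Gamma$,
$s_0=\Real s>0$, and
\begin{equation}
u=(s+\Gamma+iK)^{-1}J_b,\qquad \tilde u=(s^*+\Gamma-iK)^{-1}J_a .
\end{equation}
Applying the resolvent identity twice gives
\begin{equation}
\sigma_{ab}(s)-\sigma^0_{ab}(s+\Gamma)
=-(\tilde u,Vu)+\left(V\tilde u,(s+iK+I)^{-1}Vu\right).
\label{identity}
\end{equation}
Since $K$ is Hermitian and $I\ge0$, the norm of the last resolvent is at most
$1/s_0$. Also,
$\|u\|^2=\|\tilde u\|^2=\Real\sigma^0_{xx}(s+\Gamma)/(s_0+\Gamma)$. Therefore,
if
\begin{equation}
\|Vu\|,\ \|V\tilde u\|\le\delta\,\Gamma\|u\|,
\label{delta}
\end{equation}
then
\begin{equation}
|\sigma_{ab}(s)-\sigma^0_{ab}(s+\Gamma)|\le
\left(\delta+\delta^2\,\Gamma/s_0\right)\Real\sigma^0_{xx}(s+\Gamma).
\label{bound}
\end{equation}
This inequality is exact for Eq.~(\ref{kin}), and its condition (\ref{delta})
involves only non-interacting electrons. At $s=\delta\Gamma-i\omega$ it gives
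the first of Eqs.~(\ref{main}) with an error of order $\delta$.

To estimate $\delta$ we need the structure of $u$; that of $\tilde u$ is the
same. At $s=0$,
\[
u=e\Gamma\int_0^\infty dt\,e^{-\Gamma t}\,[x_b-x_b(-t)],
\]
which is the displacement during the time $1/\Gamma$. Its kernel
$u({\bf x},{\bf x}')$ extends over distances $\ell=|{\bf x}-{\bf x}'|$ of order
\begin{equation}
L=\min(\xi,L_\Gamma),
\end{equation}
and we consider $L\gg L_T$. The thermal band contains $(L/L_T)^2$ energy
intervals of width $1/gL^2$. They contribute to the kernel with random signs,
because the direction of the displacement is random. The mean square of each
contribution involves the single length $L$ and two intensities, at $\bf x$ and
${\bf x}'$. Hence the normalized distribution of $\ell$ with the weight
$|u({\bf x},{\bf x}')|^2$ obeys
\begin{equation}
{\cal P}(\ell)\,d^2\ell\lesssim(\ell/L)^{D_2-2}\,d^2\ell/L^2,\qquad \ell\ll L,
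\label{P}
\end{equation}
and falls rapidly at $\ell\gg L$. Multiplying $u$ by a function of $H$ that is
smooth on the scale $T$ only reweights the intervals and preserves
Eq.~(\ref{P}).

It suffices to check Eq.~(\ref{delta}) inside a window
$|E_\alpha-E_\beta|<\Omega$, where $1/gL^2,|\omega|\ll\Omega\le T$. The part of
$u$ outside it has relative norm of order $L_\Omega/L$. The part of $Vu$ outside
it is off resonance, and is cancelled by a correction to $u$ of relative order
$\Gamma/\Omega$.

The limit $s_0\to0$ requires a comment, because $I$ annihilates all local
densities. Equation (\ref{bound}) remains useful down to
$s_0\sim\delta^2\Gamma$, which in both cases below is much less than the energy
relaxation rate. At longer times we use Ohm's law. The only effect left is the
redistribution of current among regions of size $L$ with different conductances.
Each conductance is an average over $(L/L_T)^2$ energy intervals. Its relative
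variance, and hence the correction to $\sigma$, is of order $(L_T/L)^2$ up to a
logarithm, and is smaller than $\delta$.

\section{Temperature dependence of the peaks for a thin gate}
\label{sec:thin}

Denote by $R\circ B=\int_qR(q)\rho_q^\dagger B\rho_q$ the operator with the
kernel $R(\ell)B({\bf x},{\bf x}')$, where $R(\ell)$ is the Fourier transform of
$R(q)$. Expanding the commutators in Eq.~(\ref{I}) gives
$IA=I_1A+(I_1A^\dagger)^\dagger$, with
\begin{equation}
(I_1A)_{\alpha\beta}=\frac1{w_{\alpha\beta}}
\langle\alpha|\,(R\circ W_\beta)A-R\circ(W_\beta A)\,|\beta\rangle,
\qquad W_\beta=W(H,E_\beta).
\label{outin}
\end{equation}
These are the ``out'' and ``in'' terms. Inside the window $w_{\alpha\alpha}$,
$w_{\beta\beta}$ and $w_{\alpha\beta}$ differ by less than a factor of 3. We
also define
\begin{equation}
k(E,E')=\frac{2W(E,E')}{-f'(E)}
=(E-E')\left[\coth\frac{E-E'}{2T}+\tanh\frac{E'}{2T}\right],
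\label{k}
\end{equation}
so that $k(E,E)=2T$.

Let $b,d\ll L_T$ and $\Omega=T$. A constant added to $R(\ell)$ cancels in
Eq.~(\ref{outin}), so we may take
\begin{equation}
R\circ B=r\int_0^\infty\frac{dq}q
\left[\rho_q^\dagger B\rho_q-\theta(1-qL)B\right],\qquad
R(\ell)=r\ln\frac L\ell+O(r),
\label{Rthin}
\end{equation}
where an average over the direction of $\bf q$ is implied.

Consider the out term first. Moving the step from $1/L$ to $1/L_T$, we obtain
\begin{equation}
R\circ W_\beta=r\ln\frac L{L_T}\,W_\beta+\frac{rw_{\beta\beta}}2
\int_0^\infty\frac{dq}q\left[\rho_q^\dagger k\rho_q-\theta(1-qL_T)k\right],
\qquad k=k(E_\beta,H).
\label{split}
\end{equation}
The first term, together with its partner from $(I_1A^\dagger)^\dagger$,
multiplies $u_{\alpha\beta}$ by $\Gamma h[(E_\alpha-E_\beta)/2T]$, where
\begin{equation}
\Gamma=rT\ln(L^2/L_T^2).
\label{Gamma}
\end{equation}
Replacing $h$ by unity makes a relative error of order $L_T/L$.

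In the second term of Eq.~(\ref{split}) the bracket acts on $u|\beta\rangle$,
which is a wave packet of energy $E\simeq E_\beta$ with $|E|\lesssim T$. By
Eq.~(\ref{S}), it multiplies the mean square norm of such a packet by
\begin{equation}
\begin{aligned}
\int d\omega\,[k(E,E-\omega)-2T]^2S(q,\omega)&\sim T^2(qL_T)^2,&&qL_T<1,\\
\int d\omega\,k^2(E,E-\omega)S(q,\omega)&\sim T^2(qL_T)^{-D_2},&&qL_T>1.
\end{aligned}
\end{equation}
The square roots of these expressions are integrable with $dq/q$. By the
triangle inequality this term contributes $O(rT)\|u\|$ to $\|Vu\|$.

For the in term we write
\begin{equation}
W(E,E')=\frac{\int dt\,Q(t)\,e^{i(E-E')t}}{4\cosh\frac E{2T}\cosh\frac{E'}{2T}},
\qquad Q(t)=\frac{\pi T}{2\cosh^2\pi Tt},\qquad \int Q\,dt=1,
\end{equation}
and put $a_t=e^{iHt}[\cosh(H/2T)]^{-1}u$. By the Schwarz inequality the squared
norm of the in term is at most
\[
\frac{3T}{4\cal A}\int dt\,Q(t)\int d^2x\,d^2x'\,
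R^2(\ell)\,|a_t({\bf x},{\bf x}')|^2 .
\]
Since ${\rm Tr}\,a_t^\dagger a_t\le12T{\cal A}\|u\|^2$, this gives
\begin{equation}
\|\text{in term}\|\le3T\|u\|
\left[\int d^2\ell\,{\cal P}(\ell)R^2(\ell)\right]^{1/2}.
\label{in}
\end{equation}
By Eq.~(\ref{P}) the mean of $\ln^2(L/\ell)$ is of order unity, so this term is
also $O(rT)\|u\|$.

We conclude that Eq.~(\ref{delta}) holds with
$\delta\sim rT/\Gamma=1/\ln(L^2/L_T^2)$. In the body of the peak $L=L_\Gamma$
and $L^2/L_T^2=T/\Gamma$. Equation (\ref{Gamma}) then becomes
$\Gamma=r\Lambda T$, which completes the derivation of Eq.~(\ref{main}).

The coefficient of the logarithm does not depend on any critical exponent. The
reason is that it comes from $1/L\ll q\ll1/L_T$. These collisions transfer an
energy much less than $T$, so their total probability is fixed by the
completeness of the eigenstates. Energy relaxation needs $q\sim1/L_T$ and has
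the smaller rate $rT$. The conditions $\Gamma\tau_{ee}\gg1$ and
$r\ln(T_d/T)\ll1$ define the range of validity,
\begin{equation}
\frac{\Lambda}{p-1}<\ln\frac{T_d}{T}\ll\frac1r ,
\label{range}
\end{equation}
which is wide for small $r$.

Let us now find the width. The spectral representation of the Kubo formula is
\begin{equation}
\sigma^0_{xx}(\nu,s)=\frac2\pi\int_0^\infty
\frac{s\,d\omega'}{s^2+\omega'^2}\,\Real\sigma^0_{xx}(\nu,-i\omega').
\label{spectral}
\end{equation}
By scaling, $\int d\nu\,\Real\sigma^0_{xx}(\nu,-i\omega')
=\sigma_c(\omega'/\omega_0)^\eta$, where $\eta=1/2\gamma$ and
$\omega_0\sim1/g\xi_0^2$. Thermal smearing of the Fermi function preserves this
area, and it does not affect the shape because $T$ is much less than the width
of the peak in energy. Integrating Eq.~(\ref{spectral}) over $\nu$ and using
$\int_0^\infty y^\eta dy/(1+y^2)=\pi/[2\cos(\pi\eta/2)]$, we get
\begin{equation}
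\int d\nu\,\sigma^0_{xx}(\nu,s)=\frac{\sigma_c}{\cos(\pi\eta/2)}
\left(\frac s{\omega_0}\right)^\eta .
\label{area}
\end{equation}
The height of the peak is $\sigma_c$ for every $s$, and Eq.~(\ref{width})
follows. The logarithmic decrease of $\Gamma$ at $\xi<L_\Gamma$ changes the area
only by a fraction of order $1/\Lambda$. At $\omega=0$,
\begin{equation}
\Delta\nu=\left(\frac T{T_2}\right)^{1/2\gamma},\qquad
T_2=\frac{\omega_0}{r\Lambda}\cos^{2\gamma}\frac\pi{4\gamma}
\simeq0.77\,\frac{\omega_0}{r\Lambda}.
\label{T2}
\end{equation}
For a distant gate $\omega_0\sim e^2d/\varepsilon\xi_0^2$. The number 140 in
Eq.~(\ref{AS}) is thus replaced by a quantity proportional to $1/r\Lambda$.

The same calculation gives the wings of the peak. For $L_T\ll\xi\ll L_\Gamma$ we
have $\sigma^0_{xx}(\Gamma)=\Gamma\chi$, so
\begin{equation}
\sigma_{xx}=r\chi T\ln(Tg\xi^2).
\label{wing}
\end{equation}
Up to the logarithm the wings fall as $T|\nu-\nu_0|^{-2\gamma}$. This is
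power-law hopping of the type introduced in Ref.~\cite{GMR}, here with a known
coefficient.

Farther out, at $\xi\lesssim L_T$, we expand Eq.~(\ref{kin}) in $I$. Let $Y$ be
the off-diagonal part of $x$ in the eigenbasis, so that $J_x=ieKY$. To zeroth
order the solution of $(iK+I)u=J_x$ is $u=e(Y+v)$ with $v$ diagonal. The next
order requires the diagonal part of $Iu$ to vanish, which means that $v$
minimizes $(u,Iu)=\sigma_{xx}$. Since $[\rho_q,x]=0$,
\begin{equation}
\sigma_{xx}=\frac{e^2}{\cal A}\min_v\sum_{\alpha\beta}W(E_\alpha,E_\beta)
\int_qR(q)|\langle\alpha|\rho_q|\beta\rangle|^2
(x_{\alpha\alpha}-v_\alpha-x_{\beta\beta}+v_\beta)^2 .
\end{equation}
This is a Miller--Abrahams network \cite{SE}, and at $Tg\xi^2\ll1$ it gives
Mott's law. All its conductances are proportional to $r$, so
$\sigma_{xx}=r(e^2/h)\Psi(Tg\xi^2)$ with $\Psi$ independent of $r$. The
criterion of AS, $Tg\xi^2\sim1$, therefore locates the foot of the peak, where
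$\sigma_{xx}$ has already dropped to about $re^2/h$.

\section{Temperature dependence of the peaks for a thick gate}
\label{sec:thick}

Now let $b\gg L$, so that $R=e^2/\sigma_gq$. Choose $\Omega=TL_T/L\ll T$. The
out term of Eq.~(\ref{outin}) is then $\frac12\hat\Gamma u$, where
$\hat\Gamma=R\circ k(E,H)$. Its mean value at energy $E$ follows from
Eq.~(\ref{S}):
\begin{gather}
\Gamma(E)=\int_qR(q)\int d\omega\,k(E,E-\omega)S(q,\omega)
=\frac{c\,e^2g^{1/2}}{2\pi\sigma_g}\,T^{3/2}\,\Phi(E/T),
\label{Gthick}\\
c=\int_0^\infty F(y)\,dy,\qquad
\Phi(x)=\int_{-\infty}^\infty\frac{y\,dy}{|y|^{1/2}}
\left[\coth\frac y2+\tanh\frac{x-y}2\right].
\end{gather}
The universal number $c$ is finite because $D_2>1$, and
$\Phi(0)=(4-\sqrt2)\sqrt\pi\,\zeta(3/2)\simeq12.0$. The rate is of order
$e^2T/\sigma_gL_T$ and comes from $q\sim1/L_T$, so it is also the rate of energy
relaxation. In the body of the peak
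$L_T/L=(\Gamma/T)^{1/2}\propto T^{1/4}$ tends to zero for any $\sigma_g$.

We use Eq.~(\ref{identity}) with $\Gamma$ standing for multiplication by
$[\Gamma(E_\alpha)+\Gamma(E_\beta)]/2$, which commutes with $K$. There are three
contributions to $V$.

The wave vectors $q>M/L_T$, with $M\gg1$, give a part $I'$ of $I$ such that
$0\le I'\le I$. It follows that
$\|I'^{1/2}(s+iK+I)^{-1}I'^{1/2}\|\le1$. The terms of Eq.~(\ref{identity})
containing only $I'$ are therefore bounded by its expectation values in $u$ and
$\tilde u$, and the mixed terms by the Schwarz inequality. By Eq.~(\ref{S})
these expectation values are a fraction of order $M^{1-D_2}$ of $\sigma_{xx}$.

For the remaining wave vectors,
$R(\ell)\lesssim(e^2/\sigma_g)\min(1/\ell,M/L_T)$. At fixed $M$,
Eqs.~(\ref{P}) and (\ref{in}) show that the in term contributes
$\delta^2\lesssim(L_T/L)^{D_2}$.

The last contribution is the fluctuation of $\hat\Gamma$ about $\Gamma(E)$. The
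operator $\hat\Gamma$ has range $L_T$ and depends on the disorder within that
distance. Restricting it to the window amounts to averaging it along the motion
of the electron over the time $1/\Omega$. The relative variance of this average
is of the order of the probability of remaining in the same cell of size $L_T$,
\begin{equation}
\int_{|\omega|<\Omega}d\omega\,S(1/L_T,\omega)\sim(\Omega/T)^{D_2/2}.
\end{equation}

All three errors vanish when $T\to0$ and then $M\to\infty$. In this limit
\begin{equation}
\sigma_{ab}(\nu,T,\omega)=\int dE\,[-f'(E)]\,
\sigma^0_{ab}\bigl(\nu,\Gamma(E)-i\omega\bigr),
\end{equation}
and Eq.~(\ref{area}) gives the {\it dc} width
\begin{equation}
\Delta\nu=\frac1{\cos(\pi/4\gamma)}
\left(\frac{c\,e^2g^{1/2}T^{3/2}}{2\pi\sigma_g\omega_0}\right)^{1/2\gamma}
\int_{-\infty}^\infty\frac{\Phi^{1/2\gamma}(x)\,dx}{4\cosh^2(x/2)} .
\label{wthick}
\end{equation}
This is Eq.~(\ref{thickmain}), with $\kappa\simeq0.31$. The collisions
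(\ref{ee}) are negligible as $T\to0$ provided $p>3/2$, as found in
Refs.~\cite{WFGC,BBEGM}. If $p$ were exactly $3/2$, they would change the
amplitude but not the exponent.

A slab of finite thickness crosses over from Eq.~(\ref{wthick}) to
Eq.~(\ref{T2}) on cooling, when $L_T$ reaches $b$ up to a logarithm. Since
$\tanh qb\le1$, no slab is less noisy than a half-space of the same material.
Thus, for any gate of finite conductivity, $\kappa=p/2\gamma$ with $p>3/2$ can
hold only at intermediate temperatures.

\section{Effect of the gate resistance on broadening by current}
\label{sec:current}

The gate also absorbs the Joule heat. If the electrons have temperature $T_e$,
the golden rule with the spectrum (\ref{noise}) gives the power per unit area
\begin{equation}
P=2g\int_0^\infty d\omega\,\omega^3\,[N(\omega/T_e)-N(\omega/T)]
\int_qR(q)S(q,\omega),
\end{equation}
where $N(y)=1/(e^y-1)$. The normalization $\int S\,d\omega=1$ implies
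$\int_0^\infty F(y)\,dy/y=1/4$. For a thin gate this gives
$\int_qRS=r/4\omega$ whatever the form of $F$, and
\begin{equation}
P=\zeta(3)\,rg\,(T_e^3-T^3).
\end{equation}
For a thick gate $\int_qRS\propto\omega^{-1/2}$ and
$P\propto T_e^{7/2}-T^{7/2}$.

We estimate the width by the usual heating argument \cite{WET}, assuming that
the gate stays cold. We equate $P$ to $\sigma_c{\cal E}_H^2$, where the Hall
field ${\cal E}_H$ is proportional to the current $J$, and take the relaxation
rate at the energy $T_e$. This gives $\Delta\nu\propto J^\mu$ with
\begin{equation}
\mu=\frac1{3\gamma}\quad\text{(thin gate)},\qquad
\mu=\frac3{7\gamma}\quad\text{(thick gate)}.
\end{equation}
The first value agrees with that of AS. The distribution of hot electrons need
not be thermal, so this argument determines only the exponents.

\section{Broadening by temperature and frequency together}
\label{sec:freq}

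For $\omega\gg\Gamma$ the damping is unimportant and Eq.~(\ref{width}) reduces
to $(\omega/\omega_0)^\eta$. The frequency exponent is thus $\eta=1/2\gamma$ for
both kinds of gate, as in Refs.~\cite{AS,WFGC}. Since $\Gamma\ll T$, the whole
crossover lies in the range $\omega\ll T$ covered by Eq.~(\ref{kin}). For a thin
gate,
\begin{equation}
\frac{\Delta\nu(T,\omega)}{\Delta\nu(T,0)}
=(1+y^2)^{\eta/2}\cos(\eta\arctan y),\qquad y=\frac{\omega}{r\Lambda T}.
\label{cross}
\end{equation}
The scaling variable is $\omega/T$, in contrast to $\omega/T^p$ for an ideal
gate \cite{WFGC}. The crossover occurs at $\omega\sim r\Lambda T$, well below the
value $\omega\sim T$ implied by Ref.~\cite{AS}. For a thick gate,
Eq.~(\ref{width}) should be averaged over $E$ with the weight $-f'(E)$, and the
scaling variable is $\omega/T^{3/2}$.

Equations (\ref{main}) and (\ref{spectral}) also relate the shapes of the peaks.
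For a thin gate, the {\it dc} conductivity at each $\nu$ is the average of the
zero-temperature absorption over a Lorentzian of half-width $\Gamma$. This
relation can be tested without knowing $\gamma$ or any scaling function.

\section{Experiments with screened samples}
\label{sec:exp}

Tai {\it et al.} \cite{Tai} used the second layer of a GaAs double well as the
screen. They found $\kappa=0.22\pm0.01$ when this layer conducts and
$0.40\pm0.06$ when it does not. Chanda {\it et al.} \cite{Chanda} studied
graphene with nearby graphite gates and found $\kappa=0.21\pm0.03$ and
$\mu\simeq0.14$ in the screened regime. For $\gamma=2.4$ a thin gate gives
$\kappa=0.21$ and $\mu=0.14$, whereas static screening alone gives
$\kappa=0.34$.

This agreement suggests that gate noise is at work, but it does not establish
it. The screening layer of Ref.~\cite{Tai} is itself at a plateau transition, so
$r\gtrsim1$, which is outside our expansion. For the graphite gates we do not
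know $G$ in the magnetic field. Our theory also does not explain why the
crossover in Ref.~\cite{Chanda} occurs when the magnetic length equals $d$.

A direct test is to vary $G$ at fixed $d$, for example with a second electron
layer of adjustable conductance. The theories of Refs.~\cite{AS,WFGC,BBEGM}
predict no change of the width. Raising $1/G$ from $260\,\Omega$ to
$2.6\,{\rm k}\Omega$ changes $r$ from 0.01 to 0.1 and $r\Lambda$ from 0.034 to
0.17, so Eq.~(\ref{T2}) predicts a peak about 1.4 times wider. By
Eq.~(\ref{range}) the noise dominates below roughly $0.004\,T_d$ and
$0.06\,T_d$, respectively. For such values $\Lambda$ is not large, but an error
of a factor of two in $\Gamma$ changes $\Delta\nu$ by only 15\%.

The thick gate regime is harder to isolate. Comparing Eqs.~(\ref{ee}) and
(\ref{Gthick}) for a distant gate, we find that it requires
$T/T_d\lesssim(e^2/h\sigma_gd)^{1/(p-3/2)}$. The power is about 8, so the gate
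must be a poor conductor, such as a moderately doped substrate.

\section{Conclusion}

We have shown that the low-temperature width of the quantum Hall peaks in a
gated sample depends on the resistance and thickness of the gate. For a thin
gate of low resistance, the conductivity tensor reduces to that of
non-interacting electrons at a known complex frequency. This gives the width
(\ref{width}), the wings (\ref{wing}) and the crossover (\ref{cross}). It also
identifies an inelastic process that yields $\kappa=1/2\gamma$ although the
screened interaction is irrelevant. For a thick gate the same method gives
$\kappa=3/4\gamma$.

We have not treated thin gates with $r\gtrsim1$, or temperatures so low that
$r\ln(T_d/T)\gtrsim1$. There the virtual processes must be summed, and $\gamma$
itself may depend on $r$, as proposed in Ref.~\cite{VMS}.

\end{document}
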